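# Super Schottky uniformization and the superstring measure in arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article we prove an explicit formula for the super Mumford form, the holomorphic half of the superstring measure, on the even component of supermoduli space in every genus $g\geq 2$. We realize the space of super Schottky groups by a slice for the action of the automorphism group of $\mathbb P^{1|1}$, and show that this slice is an étale atlas of the whole even component. On the slice, the super Mumford form is the quotient of the Haar measure multiplied by a ratio of zeta functions. This proves the product formula predicted by the operator formalism of string theory, continues it beyond its domain of convergence, and establishes its modular covariance.

## 1 Introduction

This article computes the superstring measure in arbitrary genus. The measure is built from the super Mumford form $\psi_g$, a canonical trivialization of $\operatorname{Ber}(T^\vee\mathfrak M_g)\otimes\lambda_1^{-5}$ found by Voronov (1988), see also Rosly, Schwarz and Voronov (1989). Here $\mathfrak M_g$ is the moduli space of super Riemann surfaces and $\lambda_1$ is the super Hodge line bundle. Only the component $\mathfrak M_g^+$ of even spin structures contributes to the vacuum amplitude.

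Writing $\psi_g$ in coordinates on moduli space is a long-standing problem. Voronov's construction uses the divisor of an auxiliary section, and the formula of Schwarz (1989), studied by Maxwell and Voronov (2024), lives on the Sato Grassmannian. Genus two was solved by D'Hoker and Phong (2002), see also Witten (2013) and Felder, Kazhdan and Polishchuk (2024). For higher genus, Cacciatori, Dalla Piazza and van Geemen (2008) and Grushevsky (2009) proposed ansätze. In genus three, Dunin-Barkowski, Fedorov and Sleptsov (2025) determined the integral of $\psi_3$ over the odd directions up to three constants. In arbitrary genus, the pole orders of $\psi_g$ and its leading term at the Neveu–Schwarz boundary are due to Felder, Kazhdan and Polishchuk (2020). A global formula has to keep the odd moduli, because $\mathfrak M_g^+$ is not projected for $g\geq3$, see Donagi and Witten (2015) and Corrêa, Donagi and Noja (2026).

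There is an old candidate for such a formula. By sewing vertex operators, Di Vecchia et al. (1988) obtained an infinite product over a super Schottky group; see also Martinec (1987), Manin (1991, Chapter 2) and Magnea et al. (2013). The product converges absolutely only on part of the Schottky space. Its modular covariance is not visible and has been argued on physical grounds, see Danilov (1996). To our knowledge it has not been proved to equal $\psi_g$. The bosonic counterpart is a theorem, by work of Zograf, McIntyre and Takhtajan (2006) and Ichikawa (2021).

Here we prove the formula and extend it to all of $\mathfrak M_g^+$. We start from the method of Keßler, Sheshmani and Yau (2020) for moduli of genus zero. They divide a configuration space by the group $G$ of superconformal automorphisms of $\mathbb P^{1|1}$ with the help of a slice, and argue one superpoint at a time. We apply this to the fixed points of $g$ loxodromic elements of $G$.

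More precisely, a loxodromic element $\gamma$ is conjugate to $(z|\theta)\mapsto(\kappa_\gamma^2z|\kappa_\gamma\theta)$, and is determined by $\kappa_\gamma$ and its fixed points $(u|\alpha)$ and $(v|\beta)$. The slice $S_g$ consists of those generators $\gamma_1,\dots,\gamma_g$ of super Schottky groups for which $\gamma_1$ has the fixed points $0$ and $\infty$, and $u_2=1$. The first main result is a supergeometric version of Koebe's retrosection theorem.

**Theorem 3.5.2.** *For $g\geq 2$ the classifying map $S_g\to\mathfrak M_g^+$ is étale and surjective. In particular, every super Riemann surface of genus $g$ over a superpoint with even spin structure is uniformized by a super Schottky group.*

The difficulty lies in the odd directions. The potentials of Bers (1967) handle them only if the limit set has dimension less than $3/2$. We use a vanishing theorem on the hyperbolic handlebody instead.

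The Haar measure of $G^g$, divided by that of $G$, is the Berezinian
$$
\mathrm{vol}=\prod_{i=1}^g\frac{(1+\kappa_i)^2}{\kappa_i^2}\prod_{i=2}^g\frac1{u_i-v_i-\alpha_i\beta_i}\,
[d\kappa_1\cdots d\kappa_g\,dv_2\,du_3\,dv_3\cdots du_g\,dv_g\,|\,d\alpha_2\,d\beta_2\cdots d\alpha_g\,d\beta_g]
$$
on $S_g$. For $j\geq1$ we define a zeta function $Z_j$ as a Fredholm Berezinian. If the limit set has dimension less than $j/2$, it is the product
$$
Z_j=\prod_{\{\gamma\}}\ \prod_{m\geq j}\left(1-\kappa_\gamma^m\right)^{(-1)^m}
$$
over the primitive conjugacy classes of the group. Let $S_g^\circ\subset S_g$ be the locus where the spin bundle has no sections. There, let $\omega_1,\dots,\omega_g$ be the holomorphic differentials normalized along the Schottky curves. The second main result is:

**Theorem 4.4.3.** *For every $g\geq2$ there is a constant $c_g\in\mathbb C^*$ such that on $S_g^\circ$*
$$
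\psi_g=c_g\,\frac{Z_3}{Z_1^5}\ \mathrm{vol}\otimes(\omega_1\wedge\dots\wedge\omega_g)^{-5}.
$$
*Both $Z_3\,\mathrm{vol}$ and $Z_1\,\omega_1\wedge\dots\wedge\omega_g$ extend to nowhere vanishing holomorphic sections on $S_g$. Hence the formula gives $\psi_g$ at every point of $\mathfrak M_g^+$.*

For the proof we cut $\mathbb P^{1|1}$ along $2g$ curves and reassemble the pieces into the surface of genus $g$ and $g$ copies of $\mathbb P^{1|1}$. Theorem 4.3.1 shows that Voronov's isomorphism is invariant under this operation. Thus genus $g$ is reduced to genus zero, where there are no moduli. We do not treat odd spin structures, which have no uniformization of this kind.

Chapter 2 constructs the slice and its volume form. Chapter 3 introduces the zeta functions, relates them to periods and proves the uniformization theorem. Chapter 4 recalls the super Mumford form, proves its invariance under cutting and pasting, and derives the formula.

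## 2 The super Schottky space

In this chapter we describe the space of super Schottky groups as a quotient superorbifold. Section 2.1 fixes notation, Section 2.2 treats a single loxodromic element and Section 2.3 constructs the slice.

### 2.1 Super Riemann surfaces

All supermanifolds are complex. A holomorphic function is determined by its values on superpoints. We therefore work over a superpoint $B$, with Graßmann algebra $R=\mathcal O_B$, and denote reduction by a bar.

Let $X$ be a super Riemann surface over $B$ with superconformal coordinates $(z|\theta)$, and let $D=\partial_\theta+\theta\partial_z$. Its Berezinian sheaf $\omega$ has rank $0|1$. The map $\mathsf Df=Df\,[dz|d\theta]$ gives an exact sequence $0\to R\to\mathcal O\to\omega\to0$, which defines contour integrals of sections of $\omega$. For $R=\mathbb C$, with spin bundle $K^{1/2}$, we have
$$
\omega^j=K^{j/2}\oplus K^{(j+1)/2},\tag{2.1.1}
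$$
where $K^{m/2}$ has the parity of $m$.

The sheaf of superconformal vector fields is $\omega^{-2}$. The space $\mathfrak M_g$ is a smooth superorbifold whose tangent space is $H^1(X,\omega^{-2})$, see LeBrun and Rothstein (1988). By Serre duality its cotangent space is $H^0(X,\omega^3)$.

### 2.2 Loxodromic automorphisms of $\mathbb P^{1|1}$

We write $\mathbb P=\mathbb P^{1|1}$. Its group $G$ of superconformal automorphisms is connected, has Lie superalgebra $\mathfrak g=\mathfrak{osp}(1|2)$, and acts through matrices of size $2|1$. Its reduction is $\mathrm{SL}_2(\mathbb C)$, and $-1$ acts as the reflection $\Xi_-$ of the odd direction. Since $\mathfrak g$ is perfect, $G$ acts with Berezinian one in every finite-dimensional representation. In particular, it carries a bi-invariant holomorphic Berezinian $d\gamma$, the Haar measure.

We use the following result of Keßler, Sheshmani and Yau (2020, Section 3.1). Any three $B$-points of $\mathbb P$ with distinct reductions are the images of $0$, $(1|\epsilon)$, $\infty$ under some $f\in G(B)$, for some odd $\epsilon$. The pair $(f,\epsilon)$ is unique up to replacing it by $(f\Xi_-,-\epsilon)$.

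Let $H\subset G$ be the torus of dilations $h_\kappa(z|\theta)=(\kappa^2z|\kappa\theta)$, with Lie algebra $\mathfrak h$. The map $fH\mapsto(f(0),f(\infty))$ identifies $G/H$ with the space of pairs of points $U=(u|\alpha)$, $V=(v|\beta)$ with distinct reductions. We call $\gamma\in G(B)$ loxodromic if $\bar\gamma$ is.

**Lemma 2.2.1.** The map $(fH,\kappa)\mapsto fh_\kappa f^{-1}$ is an isomorphism from $G/H\times\{0<|\kappa|<1\}$ onto the open set of loxodromic elements. Up to a constant factor,
$$
d\gamma=\frac{(1+\kappa)^2}{\kappa^2}\,\frac{[d\kappa\,du\,dv\,|\,d\alpha\,d\beta]}{u-v-\alpha\beta}.
$$

*Proof.* The map is bijective on reductions. In invariant frames its differential is the identity on $\mathfrak h$ and $1-\operatorname{Ad}h_\kappa$ on $\mathfrak g/\mathfrak h$. On $\mathfrak g/\mathfrak h$, the even eigenvalues of $\operatorname{Ad}h_\kappa$ are $\kappa^{\pm2}$ and the odd ones are $\kappa^{\pm1}$. So the differential is invertible, with Berezinian
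$$
\frac{(1-\kappa^2)(1-\kappa^{-2})}{(1-\kappa)(1-\kappa^{-1})}=\frac{(1+\kappa)^2}{\kappa}.
$$
The invariant form of $H$ is $d\kappa/\kappa$. That of $G/H$ is $[du\,dv|d\alpha\,d\beta]/(u-v-\alpha\beta)$, because an element of $G$ multiplies $u-v-\alpha\beta$ by the product of its Berezinians at $U$ and $V$. ∎

We call $\kappa=\kappa_\gamma$ the semimultiplier of $\gamma$. It satisfies $\kappa_{\gamma^{-1}}=\kappa_\gamma$ and $\operatorname{str}\gamma=\kappa_\gamma+\kappa_\gamma^{-1}-1$.

### 2.3 Super Schottky groups and the slice

From now on $g\geq2$. The index $i$ runs over $1,\dots,g$, and $a,b$ run over $\pm1,\dots,\pm g$.

**Definition 2.3.1.** A marked super Schottky group is a tuple $(\gamma_1,\dots,\gamma_g)\in G(B)^g$ with the following property. There are disjoint closed Jordan domains $\Delta_a\subset\mathbb P^1$ with smooth boundaries $C_a$ such that $\bar\gamma_i$ maps the complement of $\Delta_{-i}$ onto the interior of $\Delta_i$.

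These tuples are the $B$-points of an open subsupermanifold $\mathcal U_g\subset G^g$. We put $\gamma_{-i}=\gamma_i^{-1}$ and let $\Gamma$ be the free group generated by the $\gamma_i$. If $\Omega$ is the domain of discontinuity of $\bar\Gamma$, then $X=\mathbb P|_\Omega/\Gamma$ is a super Riemann surface of genus $g$ over $B$.

By Lemma 2.2.1, the fixed points $U_i,V_i$ and the semimultipliers $\kappa_i$ are coordinates on $\mathcal U_g$. Conjugation by $G$ acts diagonally on the $2g$ points and fixes the $\kappa_i$. Define $S_g\subset\mathcal U_g$ by
$$
U_1=0,\qquad V_1=\infty,\qquad U_2=(1|\alpha_2).
$$
The result on three points says that $G\times_{\mathbb Z_2}S_g\to\mathcal U_g$ is an isomorphism. If we trivialize $TG$ by right translations, we obtain along $S_g$ the exact sequence
$$
0\to\mathfrak g\xrightarrow{\ (1-\operatorname{Ad}\gamma_i)_i\ }\mathfrak g^g\to TS_g\to0 .\tag{2.3.2}
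$$
Hence a basis of $\mathfrak g$ determines a Berezinian on $S_g$. Equivalently, the pullback of $d\gamma_1\cdots d\gamma_g$ to $G\times S_g$ is the product of the Haar measure with this Berezinian.

**Proposition 2.3.3.** *The quotient $\mathcal U_g/G$ is the superorbifold $S_g/\mathbb Z_2$. The slice $S_g$ is connected of dimension $3g-3|2g-2$, and the Berezinian defined by (2.3.2) is a constant multiple of $\mathrm{vol}$.*

*Proof.* The reduction of $S_g$ is the cover of the connected classical Schottky space, see Bers (1975), given by the choices of signs of the $\kappa_i$. When all $\kappa_i$ are small, each can be rotated to $-\kappa_i$ inside $S_g$. So $S_g$ is connected.

Now insert Lemma 2.2.1 into $d\gamma_1\cdots d\gamma_g$. The factor belonging to $(U_1,V_1)$ is the invariant form of $G/H$, so it remains to divide by $H$. The map $(x|\alpha_2)\mapsto h_x(1|\alpha_2)=(x^2|x\alpha_2)$ has constant Berezinian $2$. Hence this division removes $du_2$ and sets $u_2=1$. ∎

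We fix some notation for the rest of the article. Choose thin open annuli $A_a\supset C_a$ with $\bar\gamma_aA_{-a}=A_a$, and put
$$
I_a=\Delta_a\cup A_a,\qquad E_a=(\mathbb P^1\setminus\Delta_a)\cup A_a,\qquad F=\bigcap_aE_a .
$$
We assume that the $I_a$ have disjoint closures, and regard all these sets as open subsupermanifolds of $\mathbb P\times B$. Then $\gamma_aI_{-a}=E_a$, and $X$ is obtained from $F$ by gluing $A_{-i}$ to $A_i$ with $\gamma_i$.

## 3 Zeta functions and uniformization

In this chapter we compare the cohomology of $X$ with the homology of $\Gamma$. They differ by a transfer operator. After preliminaries in Section 3.1, we compute its Berezinian in Section 3.2 and make the comparison in Section 3.3. Sections 3.4 and 3.5 contain the vanishing theorem and the uniformization theorem.

### 3.1 Berezinians of operators

By a module we mean $\mathsf V_0\otimes R$, where $\mathsf V_0$ is a $\mathbb Z_2$-graded nuclear Fréchet space. Operators are even, continuous and $R$-linear. An operator is invertible if and only if its reduction is, and we call it Fredholm if its reduction is. Our modules consist of holomorphic sections, and restriction to a relatively compact open set is a compact operator.

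Compact operators on nuclear Fréchet spaces have a trace and a Fredholm determinant, see Grothendieck (1955, Chapter II). Let $k$ be compact, with $1+k$ invertible. We set
$$
\operatorname{Ber}(1+k)=\frac{\det(1+\bar k_{\mathrm{even}})}{\det(1+\bar k_{\mathrm{odd}})}\,\exp\operatorname{str}\log\left((1+\bar k)^{-1}(1+k)\right),
$$
where both series are finite. This Berezinian is multiplicative, invariant under conjugation, and multiplicative over the diagonal blocks of a triangular operator. It is holomorphic in holomorphic families of operators $k$ that factor through a fixed compact restriction map.

Next we recall the determinant line, in the form given by Segal (2004, Appendix B). *Isomorphisms of Berezinian lines are always considered up to sign.* A Fredholm operator $d\colon\mathsf V\to\mathsf W$ is a perfect complex in degrees $0$ and $1$, and has a Berezinian line $\lambda(d)$. A *bordering* of $d$ is an invertible operator
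$$
\hat d=\begin{pmatrix}d&*\\ *&*\end{pmatrix}\colon\mathsf V\oplus R^{p|q}\to\mathsf W\oplus R^{p'|q'}.
$$
The acyclic complex $\hat d$ is an extension of $d$ and two based free modules. So it determines a generator $[\hat d]\in\lambda(d)$.

**Definition 3.1.1.** Let $d_1,d_2\colon\mathsf V\to\mathsf W$ be Fredholm with compact difference. They have the same even and odd index, and hence borderings of the same size. The comparison isomorphism is
$$
\lambda(d_1)\to\lambda(d_2),\qquad[\hat d_1]\mapsto\operatorname{Ber}(\hat d_1^{-1}\hat d_2)\,[\hat d_2].
$$

In finite rank this is the identity of $\operatorname{Ber}\mathsf V\otimes(\operatorname{Ber}\mathsf W)^{-1}$. Splitting off an invertible block shows that it is also the identity whenever $d_1=d_2$. Therefore it does not depend on the borderings, and it is transitive. Choosing adapted borderings gives the following properties.

1. If $d_1,d_2$ are invertible, it is multiplication by $\operatorname{Ber}(d_1^{-1}d_2)$.
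2. If $d_1,d_2$ are block triangular with Fredholm diagonal blocks, it is the tensor product of the comparisons of these blocks.
3. If $d_2=Jd_1$, with $J$ invertible and $J-1$ compact, it is $\operatorname{Ber}J$ times the isomorphism induced by $J$.
4. If $d_1$ is fixed and $d_2-d_1$ varies in a holomorphic family as above, it is holomorphic.

### 3.2 Transfer operators

For $b\neq-a$, the set $\gamma_a^{-1}E_a=I_{-a}$ is relatively compact in $E_b$. So the following operator is compact.

**Definition 3.2.1.** For $j\geq1$ the transfer operator on $\bigoplus_a\omega^j(E_a)$ is
$$
(\mathcal T_js)_a=\sum_{b\neq-a}\gamma_{a*}s_b .
$$
Where $1-\mathcal T_j$ is invertible, we put $Z_j=\operatorname{Ber}(1-\mathcal T_j)$.

By (2.1.1) the reduction of $\mathcal T_j$ is $T_j\oplus T_{j+1}$, where $T_m$ is given by the same formula on sections of $K^{m/2}$. The sets $E_a$ can be kept fixed when the group varies slightly, so $Z_j$ is holomorphic.

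Let $\delta$ be the exponent of convergence of the Poincaré series $\sum_\gamma\|\bar\gamma\|^{-2x}$. It equals the Hausdorff dimension of the limit set and satisfies $\delta<2$, see Sullivan (1984).

**Proposition 3.2.2.** *The function $Z_j$ does not depend on the choice of the sets $E_a$. If $m>2\delta$, then $1-T_m$ is invertible. If $j>2\delta$, then*
$$
Z_j=\prod_{\{\gamma\}}\prod_{m\geq j}(1-\kappa_\gamma^m)^{(-1)^m},
$$
*and the product converges absolutely. The classes of $\gamma$ and $\gamma^{-1}$ are counted separately.*

*Proof.* The supertrace of $\mathcal T_j^n$ is a sum over the cyclically reduced words $w=a_1\dots a_n$. Put $\gamma_w=\gamma_{a_1}\cdots\gamma_{a_n}$. The term of $w$ is the supertrace of pullback by $\gamma_w^{-1}$, which maps $E_{a_1}$ into a relatively compact subset of itself. After a conjugation, $\gamma_w^{-1}=h_\kappa$ with $\kappa=\kappa_w$, and $0\in E_{a_1}\subset\mathbb C$.

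The trace of $f(z)\mapsto f(\kappa^2z)$ is $(1-\kappa^2)^{-1}$, see Ruelle (1976). This holds for complex $\kappa$ near $\bar\kappa_w$, and hence for $\kappa_w$ by Taylor expansion. The generators $[dz|d\theta]^j$ and $\theta[dz|d\theta]^j$ are multiplied by $\kappa^j$ and $\kappa^{j+1}$. So the term of $w$ is
$$
(-1)^j\frac{\kappa_w^j-\kappa_w^{j+1}}{1-\kappa_w^2}=\sum_{m\geq j}(-1)^m\kappa_w^m .
$$
Write $|\gamma|$ for the cyclically reduced length. Collecting the powers of each primitive class gives, as power series in $t$,
$$
\operatorname{Ber}(1-t\mathcal T_j)=\prod_{\{\gamma\}}\prod_{m\geq j}(1-t^{|\gamma|}\kappa_\gamma^m)^{(-1)^m},\qquad
\det(1-tT_m)=\prod_{\{\gamma\}}\prod_{l\geq0}(1-t^{|\gamma|}\bar\kappa_\gamma^{m+2l}).
$$
The left sides are meromorphic in $t\in\mathbb C$, which proves the independence of the $E_a$.

It remains to show that the products converge absolutely for $|t|\leq1$. The orbit map of $\bar\Gamma$ into hyperbolic space is a quasi-isometric embedding. Hence $\|\bar\gamma_w\|$ grows exponentially with $n$, and there is a constant $C$ with $\|\bar\gamma_w\|\|\bar\gamma_{w'}\|\leq C\|\bar\gamma_{ww'}\|$ whenever $ww'$ is reduced. Applied to the powers of a cyclically reduced word, this gives $|\bar\kappa_w|\leq C\|\bar\gamma_w\|^{-1}$.

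Let $R$ have $q$ generators, and write each factor of $\gamma_w$ as its reduction plus a nilpotent matrix. A nonzero term of the expanded product contains at most $q$ nilpotent factors. Therefore $\|\gamma_w\|=O(n^q|\bar\kappa_w|^{-1})$. The equation $\kappa_w+\kappa_w^{-1}=1+\operatorname{str}\gamma_w$ now shows that $\kappa_w/\bar\kappa_w$ grows at most polynomially in $n$. Thus $\|\kappa_w\|=O(\|\bar\gamma_w\|^{-1+\epsilon})$ for every $\epsilon>0$, and convergence follows from the definition of $\delta$. ∎

### 3.3 Periods

Let $j\geq1$ and $L=\omega^j$. Then $H^0(\mathbb P,L)=0$, and we put
$$
P_j=H^1(\mathbb P,L)=H^0(\mathbb P,\omega^{1-j})^\vee .
$$
We fix a basis of $P_j$ defined over $\mathbb C$. The *period* of $s\in L(A_a)$ is the element $p\mapsto\oint_{C_a}ps$ of $P_j$, where $C_a$ is oriented as the boundary of $\Delta_a$. The Mayer–Vietoris sequence of $\mathbb P=I_a\cup E_a$ reads
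$$
0\to L(I_a)\oplus L(E_a)\to L(A_a)\to P_j\to0.\tag{3.3.1}
$$
That of $\mathbb P=F\cup\bigcup_aI_a$ identifies $L(F)$ with the kernel of $\bigoplus_aL(A_a)/L(I_a)\to P_j$. Together they give the exact sequence
$$
0\to\bigoplus_aL(E_a)\to L(F)\to P_j'\to0,\qquad P_j'=\Big\{(r_a)\in P_j^{2g}\ \Big|\ \sum_ar_a=0\Big\}.\tag{3.3.2}
$$

Let $\mathcal C_j$ be the complex $P_j^g\to P_j$, $(r_i)\mapsto\sum_i(1-\gamma_i^{-1})r_i$, placed in degrees $0$ and $1$. It computes the homology of $\Gamma$ with coefficients in $P_j$. The basis of $P_j$ gives a generator $\varepsilon_j$ of its Berezinian line.

**Proposition 3.3.3.** *The kernel of $1-\mathcal T_j$ is the module of holomorphic sections of $\omega^j$ on $X$ with vanishing periods. If $1-\mathcal T_j$ is invertible, the periods along $C_1,\dots,C_g$ give a quasi-isomorphism $R\Gamma(X,\omega^j)\simeq\mathcal C_j$.*

*Proof.* The cohomology of $X$ is computed by the Čech complex
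$$
d_X\colon L(F)\to\bigoplus_iL(A_i),\qquad s\mapsto(s-\gamma_{i*}s)_i .
$$
If $s=\sum_as_a$ with $\mathbf s=(s_a)\in\bigoplus_aL(E_a)$, then
$$
s-\gamma_{i*}s=\big((1-\mathcal T_j)\mathbf s\big)_i-\gamma_{i*}\big((1-\mathcal T_j)\mathbf s\big)_{-i}\in L(E_i)\oplus L(I_i).
$$
So the subcomplex of sections with vanishing periods is isomorphic to $1-\mathcal T_j$. Since $\gamma_i$ maps $C_{-i}$ to $C_i$ reversing the orientation, the quotient complex is
$$
P_j'\to P_j^g,\qquad(r_a)\mapsto(r_i+\gamma_ir_{-i})_i.\tag{3.3.4}
$$
Both (3.3.4) and $\mathcal C_j$ embed into the complex $P_j^{2g}\to P_j^g\oplus P_j$ whose last component is $\sum_ar_a$. The embedding of $\mathcal C_j$ is given by $r_{-i}=-\gamma_i^{-1}r_i$. The quotients are acyclic, with differentials $1$ and $\bigoplus_i\gamma_i$ respectively. ∎

The $\gamma_i$ have Berezinian one on $P_j$. Hence the proof also shows that $\varepsilon_j$ corresponds to the generator of the Berezinian line of (3.3.4) given by the basis of $P_j$.

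### 3.4 Sections with vanishing periods

Proposition 3.2.2 shows that $1-T_m$ is always invertible for $m\geq4$. For $m=3$ it requires $\delta<3/2$, and we now remove this restriction. The argument follows the use of $L^2$ forms in Menal-Ferrer and Porti (2012). Related vanishing results in terms of representation theory are due to Bunke and Olbrich (2000).

**Lemma 3.4.1.** Let $R=\mathbb C$. A holomorphic section $s$ of $K^{3/2}$ on $X$ with vanishing periods is zero.

*Proof.* Let $\mathcal H=\mathbb H^3/\Gamma$. It is the interior of a compact manifold with boundary $\Omega/\Gamma$. Let $\mathcal E$ be the flat bundle of the representation $\Gamma\subset\mathrm{SL}_2(\mathbb C)$ on $\mathbb C^2$. At the point $(z,y)$ of the upper half-space, its canonical metric is
$$
|(x_1,x_2)|^2=y^{-1}|x_1-zx_2|^2+y|x_2|^2 .
$$

We first recall why closed $\mathcal E$-valued one-forms of class $L^2$ are exact. Let $\eta=\sum_{k=1}^3e^k\otimes\eta_k$ be compactly supported, written in an orthonormal coframe, and let $\rho_k$ be the Pauli matrices. The formula of Matsushima and Murakami (1963) gives
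$$
\|d\eta\|^2+\|d^*\eta\|^2\geq\frac14\int_{\mathcal H}\sum_{k<l}|\rho_k\eta_l-\rho_l\eta_k|^2 .
$$
If the integrand vanishes at a point, then $\rho_k\eta_k=-\rho_l\eta_l$ there for all $k\neq l$, which forces $\eta=0$. So the right side is at least a fixed positive multiple of $\|\eta\|^2$. On a complete manifold, such an estimate implies that closed $L^2$ forms are exact, see Andreotti and Vesentini (1965).

Put $\mathbf v(z)=(z,1)^T$. The form $\beta=s(z)\mathbf v(z)\,dz$ on $\Omega$ is holomorphic and equivariant. Its integrals over the $C_a$ are the periods of $s$, and the translates of these curves generate $H_1(\Omega)$. Therefore $\beta=df$ for a holomorphic map $f\colon\Omega\to\mathbb C^2$. It satisfies $f\circ\gamma=\gamma f+c_\gamma$ for a cocycle $c$.

Choose a smooth collar of the boundary, with retraction $r$. A partition of unity gives a smooth map $\tilde f\colon\mathbb H^3\to\mathbb C^2$ with the same transformation law, equal to $f\circ r$ near the boundary. Then $d\tilde f$ is a closed $\mathcal E$-valued form on $\mathcal H$, equal to $r^*\beta$ near the boundary.

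Locally $r(z,y)=z+O(y)$. Hence $|\mathbf v\circ r|^2=O(y)$ and $|r^*dz|^2=O(y^2)$, while the volume density is $y^{-3}$. So $d\tilde f$ is of class $L^2$, and thus exact. This means that $c$ is a coboundary.

After subtracting a constant, $f$ is therefore equivariant. Then $h=\det(f,\mathbf v)=f_1-zf_2$ is a holomorphic section of $K^{-1/2}$ on $X$. This bundle has degree $1-g<0$, so $h=0$. Finally $s=-h''=0$. ∎

**Corollary 3.4.2.** For $j\geq2$ the operator $1-\mathcal T_j$ is invertible on all of $S_g$, so $Z_j$ is holomorphic and invertible there. The operator $1-\mathcal T_1$ is invertible exactly on $S_g^\circ$.

*Proof.* The operators $1-T_m$ have index zero, and Proposition 3.3.3 describes their kernels. The kernel is zero for $m\geq4$ because $\delta<2$, and for $m=3$ by Lemma 3.4.1. It is zero for $m=2$ because an abelian differential is determined by its integrals over $C_1,\dots,C_g$. Sections of $K^{1/2}$ have no periods, so for $m=1$ the kernel is $H^0(K^{1/2})$. ∎

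### 3.5 Uniformization

We apply Proposition 3.3.3 with $j=3$. Here $P_3=\mathfrak g^\vee$ and $H^1(X,\omega^3)=0$. Dualizing gives the exact sequence
$$
0\to\mathfrak g\xrightarrow{\ (1-\operatorname{Ad}\gamma_i)_i\ }\mathfrak g^g\to H^1(X,\omega^{-2})\to0 .
$$
The last map sends $(\xi_i)$ to the class of the cocycle $(\xi_i|_{A_i})$. This is the Kodaira–Spencer class of the deformation of the gluing maps $\gamma_i$ by the vector fields $\xi_i$. Comparison with (2.3.2) shows that the classifying map $S_g\to\mathfrak M_g$ is étale. By Proposition 2.3.3 it also shows that
$$
\varepsilon_3=\text{const}\cdot\mathrm{vol}\quad\text{in}\quad\operatorname{Ber}H^0(X,\omega^3)=\operatorname{Ber}T^\vee S_g.\tag{3.5.1}
$$

It remains to find the image. Spin structures correspond to quadratic forms on $H_1(\bar X,\mathbb Z_2)$, and their parity is the Arf invariant, see Atiyah (1971) and Johnson (1980). A classical Schottky group has $2^g$ lifts to $\mathrm{SL}_2(\mathbb C)$. They give exactly the $2^g$ spin structures whose quadratic form vanishes on $C_1,\dots,C_g$, and these are even.

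Conversely, an even quadratic form vanishes on a Lagrangian subspace. That subspace has a basis represented by $g$ disjoint simple closed curves. By Koebe's theorem these are the curves $C_i$ of a Schottky uniformization. So the reduction of $S_g$ maps onto that of $\mathfrak M_g^+$. Since superpoints lift along étale maps, we have proved:

**Theorem 3.5.2.** *For $g\geq 2$ the classifying map $S_g\to\mathfrak M_g^+$ is étale and surjective. In particular, every super Riemann surface of genus $g$ over a superpoint with even spin structure is uniformized by a super Schottky group.*

## 4 The super Mumford form

In this chapter we compute $\psi_g$. Section 4.1 recalls its definition. Section 4.2 relates the Berezinian of cohomology on $X$ to that on $\mathbb P$, and Section 4.3 shows that this relation respects the super Mumford isomorphism. The formula follows in Section 4.4.

### 4.1 Definition of the super Mumford form

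We follow Voronov (1988), see also Felder, Kazhdan and Polishchuk (2020). Let $Y$ be a compact super Riemann surface over $B$, not necessarily connected. For a line bundle $L$ put $\lambda(L)=\operatorname{Ber}R\Gamma(Y,L)$, and let $\lambda_j=\lambda(\omega^j)$. Change of parity gives $\lambda(\Pi L)=\lambda(L)^{-1}$. For $L,M$ of rank $1|0$ define
$$
\langle L,M\rangle=\lambda(L\otimes M)\otimes\lambda(L)^{-1}\otimes\lambda(M)^{-1}\otimes\lambda(\mathcal O).
$$

Let $Q$ be an effective divisor. Multiplication by an even unit has Berezinian one on $H^0(\mathcal O_Q)$. Hence the isomorphism
$$
\lambda(L(Q))\otimes\lambda(L)^{-1}=\operatorname{Ber}H^0(L(Q)|_Q)\simeq\operatorname{Ber}H^0(\mathcal O_Q)\tag{4.1.1}
$$
given by a trivialization near $Q$ does not depend on that trivialization.

A meromorphic section of $M$ identifies it with $\mathcal O(Q_+-Q_-)$ for effective $Q_\pm$. The right side of (4.1.1) does not involve $L$, so we obtain a trivialization $\nu(L,M)$ of $\langle L,M\rangle$. By Voronov's theorem it is independent of the section. It is natural under isomorphisms and holomorphic in families.

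For $N=\Pi\omega$ we have $\langle N,N\rangle\otimes\langle N^2,N\rangle=\lambda_3^{-1}\otimes\lambda_1^3\otimes\lambda_0^2$. So $\nu$ determines a generator
$$
m_Y\in\lambda_3\otimes\lambda_1^{-3}\otimes\lambda_0^{-2}.
$$
The super Mumford form $\psi_g$ is its image in $\lambda_3\otimes\lambda_1^{-5}$ under Serre duality $\lambda_0\simeq\lambda_1$.

### 4.2 Cutting and pasting

Let $Y_i$ be obtained by gluing $I_{-i}$ to $I_i$ along $\gamma_i\colon A_{-i}\to A_i$. The identity on $I_i$ and $\gamma_i$ on $I_{-i}$ identify $Y_i$ with $\mathbb P$. The surfaces
$$
\mathbb P\qquad\text{and}\qquad X'=X\sqcup Y_1\sqcup\dots\sqcup Y_g
$$
are thus assembled from the same pieces $F$ and $I_a$.

**Definition 4.2.1.** A glued bundle is a line bundle $L$ on $\mathbb P$ over $B$, together with isomorphisms $\phi_i$ covering $\gamma_i$, from $L$ near the closure of $A_{-i}$ to $L$ near the closure of $A_i$. We denote the induced line bundle on $X'$ by $L'$.

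For example, $\omega^j$ is glued by $\phi_i=\gamma_{i*}$ and induces $\omega^j$ on $X'$. If a divisor $Q$ avoids the closed annuli, then $\mathcal O(Q)$ is glued in the same way as $\mathcal O$.

Put
$$
\mathsf V=L(F)\oplus\bigoplus_aL(I_a),\qquad\mathsf W=\bigoplus_aL(A_a).
$$
For an element of $\mathsf V$, let $x_a$ and $y_a$ be the restrictions to $A_a$ of its components in $L(F)$ and $L(I_a)$. The cohomologies of $L$ and $L'$ are computed by the Fredholm operators $d,d'\colon\mathsf V\to\mathsf W$ with components
$$
d=(x_i-y_i,\ y_{-i}-x_{-i}),\qquad d'=(x_i-\phi_ix_{-i},\ y_{-i}-\phi_i^{-1}y_i)
$$
in $L(A_i)\oplus L(A_{-i})$. Their difference is not compact. We correct this by an involution of $\mathsf W$.

An inner or outer *enlargement* of $A_i$ is an annulus containing $A_i$ and its inner or outer boundary curve, where inner means inside $\Delta_i$. A *polarization* is a pair of complementary projections $p_\pm$ of $L(A_i)$ with two properties:

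- $p_+$ is compact on the sections over any outer enlargement;
- $p_-$ is compact on the sections over any inner enlargement.

In a trivialization of $L$ near the closure of $I_i$, the Cauchy integral gives a polarization $p_\pm^0$. Any other polarization differs from it by a compact operator. Indeed, $p_+-p_+^0=p_+p_-^0-p_-p_+^0$, and $p_-^0$ and $p_+^0$ factor through an outer and an inner enlargement respectively.

Given a polarization for each $i$, let $\Sigma$ be the involution of $\mathsf W$ with blocks
$$
\begin{pmatrix}p_-&p_+\phi_i\\ \phi_i^{-1}p_+&\phi_i^{-1}p_-\phi_i\end{pmatrix}.
$$

**Lemma 4.2.2.** The operator $\Sigma d'-d$ is compact. The resulting isomorphism
$$
c(L)\colon\lambda(L)=\lambda(d)\to\lambda(\Sigma d')\simeq\lambda(d')=\lambda(L')
$$
is independent of the polarizations, up to sign.

*Proof.* Multiplying out, we find that $\Sigma d'-d$ has components $(-k_i,\phi_i^{-1}k_i)$, where
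$$
k_i=p_+(x_i-\phi_iy_{-i})+p_-(\phi_ix_{-i}-y_i).\tag{4.2.3}
$$
The first bracket extends to an outer enlargement and the second to an inner one. So $k_i$ is compact.

If $\tilde\Sigma$ comes from other polarizations, then $J=\tilde\Sigma\Sigma$ differs from the identity by a compact operator. Since $\Sigma J\Sigma=J^{-1}$, we have $\operatorname{Ber}J=\pm1$. Now apply property 3 of Section 3.1. ∎

### 4.3 Locality of the super Mumford isomorphism

The trivialization $\nu$ is defined by a meromorphic section. In general no such section on $\mathbb P$ is compatible with the gluing. We get around this by approximation.

**Theorem 4.3.1.** *Let $L,M$ be glued bundles of rank $1|0$. The isomorphism $\langle L,M\rangle\to\langle L',M'\rangle$ induced by $c$ takes $\nu(L,M)$ to $\pm\nu(L',M')$.*

*Proof.* Suppose first that $M\simeq\mathcal O(Q_+-Q_-)$ as a glued bundle, where $Q_\pm$ avoid the closed annuli. Let $Q$ be an effective divisor avoiding them. Each of its points lies in exactly one of the pieces $F$, $I_a$, so $Q$ is also a divisor on $X'$.

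Passing from $L$ to $L(Q)$ leaves $\mathsf W$ and $\Sigma$ unchanged and extends $\mathsf V$ by $H^0(L(Q)|_Q)$. By property 2, $c(L(Q))$ is the tensor product of $c(L)$ with the identity of $\operatorname{Ber}H^0(L(Q)|_Q)$. The isomorphism (4.1.1) involves only a neighborhood of $Q$, so it is the same on $\mathbb P$ and on $X'$. Applying this to $Q_+$ and $Q_-$ proves the theorem in this case.

Now let $M$ be arbitrary. Choose slightly larger disjoint closed annuli $\tilde A_a$, with $\bar\gamma_a\tilde A_{-a}=\tilde A_a$, near which all gluing maps are defined. Let $\mathcal B$ be the space of tuples $h=(h_i)$ of even holomorphic functions near $\tilde A_i$, completed in the supremum norm of their coefficients. For $h\in\mathcal B$, let $M_h$ be $M$ with the gluing maps $e^{h_i}\phi_i$. We call $h$ *good* if $M_h$ is of the type already treated.

The good elements are dense in $\mathcal B$. To see this, let $h$ be holomorphic near the $\tilde A_i$. Choose a generator $s$ of $M$ near each $\tilde A_{-i}$, and define $s=e^{h_i}\phi_is$ near $\tilde A_i$. We apply Runge's theorem to each coefficient of $s$ in a meromorphic frame of $M$. This gives even meromorphic sections $s_n$ on $\mathbb P$ which converge to $s$ uniformly near all the $\tilde A_a$.

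For large $n$, the section $s_n$ is a generator there, and $s_n=e^{h_{n,i}}\phi_is_n$ with $h_n\to h$ in $\mathcal B$. Thus $s_n$ identifies $M_{h_n}$ with the glued bundle of its divisor, and $h_n$ is good.

Next we place a sequence of good elements on a holomorphic curve through $0$. Let $\zeta_n=1/(n+1)$ and
$$
h(\zeta)=\sum_{n\geq1}b_n\,\zeta\prod_{1\leq l<n}(\zeta-\zeta_l),\qquad b_n\in\mathcal B,\quad\|b_n\|<4^{-n}.
$$
This is holomorphic for $|\zeta|<1$, and $h(0)=0$. The value $h(\zeta_n)$ depends only on $b_1,\dots,b_n$, and the coefficient of $b_n$ in it is not zero. By density we can choose the $b_n$ successively so that every $h(\zeta_n)$ is good.

Let $\chi(\zeta)\in R$ be the ratio of the two trivializations in the statement, for the pair $L$, $M_{h(\zeta)}$. The trivializations $\nu$ are holomorphic in $\zeta$. So are the isomorphisms $c$, by property 4: the operator $d$ is constant, and for the Cauchy polarization (4.2.3) factors through the restriction from a fixed larger annulus. Hence $\chi$ is holomorphic. Since $\chi(\zeta_n)^2=1$ for all $n$, we conclude that $\chi(0)=\pm1$. ∎

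### 4.4 The product formula

Let $e_j$ be the generator of $\lambda_j(\mathbb P)$ given by the basis of $P_j$ for $j\geq1$, and by the function $1$ for $j=0$. It is invariant under $G$, so it is also defined on each $Y_i$. We define $\sigma_j\in\lambda_j(X)$ by
$$
c(\omega^j)\,e_j=\sigma_j\otimes e_j^{\otimes g}.
$$
On $\mathbb P$ we have $m_{\mathbb P}=c_0\,e_3e_1^{-3}e_0^{-2}$ for a number $c_0\in\mathbb C^*$. By Theorem 4.3.1, $c$ maps $m_{\mathbb P}$ to $\pm m_X\otimes m_{\mathbb P}^{\otimes g}$. Consequently,
$$
m_X=\pm c_0^{1-g}\,\sigma_3\,\sigma_1^{-3}\,\sigma_0^{-2}.\tag{4.4.1}
$$

**Lemma 4.4.2.** If $j\geq1$ and $1-\mathcal T_j$ is invertible, then $\sigma_j=\pm Z_j\varepsilon_j$. If $1-\mathcal T_1$ is invertible, then $H^0(X,\mathcal O)=R$, the constant functions $1$ on the $A_i$ give a basis $\xi_1,\dots,\xi_g$ of $H^1(X,\mathcal O)$, and
$$
\sigma_0=\pm Z_1\,(\xi_1\wedge\dots\wedge\xi_g)^{-1}.
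$$

*Proof.* Let $L=\omega^j$ with $j\geq1$. Let $p_+$ be a projection onto $L(I_i)$ whose kernel contains $L(E_i)$. The sequence (3.3.1), applied to enlargements of $A_i$, shows that this is a polarization.

Let $\mathsf V_1\subset\mathsf V$ and $\mathsf W_1\subset\mathsf W$ be the sections with vanishing periods. By (3.3.1) and (3.3.2), both are isomorphic to $\bigoplus_a(L(E_a)\oplus L(I_a))$. The operators $d$, $d'$ and $\Sigma$ respect them, so by property 2 we can treat submodules and quotients separately.

On the submodules, (4.2.3) becomes $k_i=p_+x_i+p_-\phi_ix_{-i}$. Hence $d$ and $\Sigma d'$ agree on $\bigoplus_aL(I_a)$ and map it isomorphically onto itself. Modulo this summand, they send $\mathbf s\in\bigoplus_aL(E_a)$ to
$$
(s_i,\,-s_{-i})\qquad\text{and}\qquad\big(((1-\mathcal T_j)\mathbf s)_i,\,-((1-\mathcal T_j)\mathbf s)_{-i}\big).
$$
By property 1 the submodules contribute the factor $Z_j$.

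The quotients $P_j'$ and $P_j^{2g}$ have finite rank, and $\Sigma$ induces the identity on the second. So the comparison preserves the generator given by the basis of $P_j$. For $d$ this generator is $\pm e_j$. The quotient of $d'$ is the sum of (3.3.4) and $g$ copies of $0\to P_j$. For $d'$ the generator is therefore $\pm\varepsilon_j\otimes e_j^{\otimes g}$. This proves the first claim.

Now let $L=\mathcal O$. Let $p_+$ project onto $\mathcal O(I_i)$ along a complement of the constants in $\mathcal O(E_i)$. This time we take the locally constant functions $R^{2g+1}\subset\mathsf V$ and $R^{2g}\subset\mathsf W$ as submodules. The map $\mathsf D$ identifies the quotients with the modules $\mathsf V_1$, $\mathsf W_1$ of $\omega$, compatibly with $d$, $d'$ and $\Sigma$. They are acyclic and contribute $Z_1$.

On the constants, $\Sigma$ is a permutation and $d$ is surjective with kernel spanned by $1$. The operator $d'$ is the sum of the zero map $R\to R^g$ for $X$ and of a difference map $R^2\to R$ for each $Y_i$. This gives the remaining claims. ∎

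We now work over $S_g^\circ$. We have $P_1=R$, and the differential of $\mathcal C_1$ is zero. By Proposition 3.3.3 there is a basis $\omega_1,\dots,\omega_g$ of $H^0(X,\omega)$ with $\oint_{C_i}\omega_k=\delta_{ik}$. Moreover, $H^1(X,\omega)$ is identified with $R$ by the sum of the integrals over the $C_i$, which is the trace map up to normalization. So $\varepsilon_1=\omega_1\wedge\dots\wedge\omega_g$ up to a constant.

The Serre pairing of $\xi_i$ with $\omega_k$ is a fixed multiple of $\oint_{C_i}\omega_k$. By Lemma 4.4.2, Serre duality therefore takes $\sigma_0$ to a fixed multiple of $\pm\sigma_1$. We insert this, Lemma 4.4.2 and (3.5.1) into (4.4.1). At every superpoint of $S_g^\circ$ we obtain
$$
\psi_g=\pm c_g\,Z_3\,\mathrm{vol}\otimes(Z_1\,\omega_1\wedge\dots\wedge\omega_g)^{-5},
$$
where $c_g\in\mathbb C^*$ is independent of the point. The sections being compared are holomorphic. The set $S_g^\circ$ is connected, being the complement of a proper analytic subset of $S_g$. So the sign is constant and can be absorbed into $c_g$.

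By Corollary 3.4.2, $Z_3\,\mathrm{vol}$ is a generator on all of $S_g$, and so is $\psi_g$. Hence the fifth power of $Z_1\,\omega_1\wedge\dots\wedge\omega_g$ extends to a generator of $\lambda_1^5$. Locally this generator has a holomorphic fifth root, which differs from $Z_1\,\omega_1\wedge\dots\wedge\omega_g$ by a constant root of unity. This completes the proof of the main theorem:

**Theorem 4.4.3.** *For every $g\geq2$ there is a constant $c_g\in\mathbb C^*$ such that on $S_g^\circ$*
$$
\psi_g=c_g\,\frac{Z_3}{Z_1^5}\ \mathrm{vol}\otimes(\omega_1\wedge\dots\wedge\omega_g)^{-5}.
$$
*Both $Z_3\,\mathrm{vol}$ and $Z_1\,\omega_1\wedge\dots\wedge\omega_g$ extend to nowhere vanishing holomorphic sections on $S_g$. Hence the formula gives $\psi_g$ at every point of $\mathfrak M_g^+$.*

**Corollary 4.4.4** (modular covariance). Consider two super Schottky uniformizations of the same local universal family, away from the locus where the spin bundle has sections. Let $\mu$ and $\mu'$ be the corresponding Berezinians $Z_3Z_1^{-5}\,\mathrm{vol}$. Complete both systems of Schottky curves to symplectic homology bases, related by $\left(\begin{smallmatrix}\mathbf A&\mathbf B\\ \mathbf C&\mathbf D\end{smallmatrix}\right)\in\mathrm{Sp}_{2g}(\mathbb Z)$. If $\tau$ is the super period matrix in the first basis, then
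$$
\mu'=\det(\mathbf C\tau+\mathbf D)^{-5}\,\mu .
$$

*Proof.* We have $\omega_1\wedge\dots\wedge\omega_g=\det(\mathbf C\tau+\mathbf D)\,\omega_1'\wedge\dots\wedge\omega_g'$, and $\psi_g$ does not depend on the uniformization. ∎

*Remark 4.4.5.* For $\delta<1/2$, Proposition 3.2.2 turns Theorem 4.4.3 into the formula of the operator formalism. Put $k_\gamma^{1/2}=-\kappa_\gamma$, and let the primed product run over primitive classes up to inversion. Then
$$
\frac{Z_3}{Z_1^5}={\prod_{\{\gamma\}}}'\ \prod_{n\geq1}\left(\frac{1+k_\gamma^{n-1/2}}{1-k_\gamma^n}\right)^{10}\prod_{n\geq2}\left(\frac{1-k_\gamma^n}{1+k_\gamma^{n-1/2}}\right)^2 .
$$
The two factors are the partition functions of ten matter superfields and of the ghosts.

*Remark 4.4.6.* The integral of $\psi_2$ along the fibers of the super period map is the measure of D'Hoker and Phong, see Witten (2013) and Felder, Kazhdan and Polishchuk (2024). By Theorem 4.4.3, the super Schottky formula therefore agrees with their two-loop result, up to normalization, to all orders in the semimultipliers.
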